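\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\finis}{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Thermodynamic learning is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corberi {\it et al.} proposed to train an Ising system by clamping its input and output spins to data while its dichotomous couplings relax thermally. They found memorization and partial generalization of orthogonal patterns with up to 16 inputs. We prove that, with suitable wiring, this protocol reproduces any learning algorithm at polynomial cost. The network has pair interactions and does not depend on the data. Neither the energy of the spins nor the effective free energy of the couplings has a spurious local minimum, so heat-bath relaxation succeeds from every initial state, at positive temperatures, in polynomially many sweeps. Arbitrary data sets are memorized, and orthogonal patterns are recognized after reversing any fixed fraction $\mu<1/2$ of their bits at random. With auxiliary inputs and patterns, universality also holds for the original Hamiltonian, on a diluted graph at zero temperature. The wiring matters: at full Hadamard load the all-to-all network memorizes only $N^{o(1)}$ of its $N$ patterns, however many hidden spins it has.
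\end{abstract}

\maketitle

In supervised learning a computer compares the answers of a network with the correct labels and adjusts the parameters accordingly. Physical learning aims to hand this job to the material itself. The best known schemes compare a free state of the system with a clamped or nudged one, and feed the difference to a local update rule~\cite{Scellier,Stern}. Their convergence has recently been studied for linear circuits~\cite{McGinnis} and for resistive networks with monotone elements~\cite{Waarde}. Classifiers have also been obtained from ground states of data-averaged Hamiltonians, prepared by a quantum algorithm~\cite{Molteni}.

Corberi, dello Russo, Messuti, Scarpetta and Smaldone~\cite{CRMSS} asked whether the free phase and the update rule can both be dropped. Their {\it thermodynamic learning} builds on the statistical mechanics of fast spins with slow couplings~\cite{Penney}: the data act as clamping fields, and the couplings thermalize in the resulting free energy. For all-to-all Ising networks with at most 16 inputs they found numerically that orthogonal patterns are memorized, that deformed patterns are partly recognized, and that performance tends to improve with size. They also noted that the optimal couplings are hard to find, as in a spin glass. This leaves open what such a system can learn at large size, and whether it can reach its trained state.

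Here we prove that thermodynamic learning can do whatever an efficient learning algorithm can, and that its landscape can be made free of traps. We also determine the trained states of the all-to-all network at every size, and show that the complete memorization reported in Ref.~\cite{CRMSS} does not persist at full load.

The closest earlier results concern gradient descent. Abbe and Sandon~\cite{AS}, and Abbe {\it et al.}~\cite{AKMSS}, showed that it can emulate any efficient learner when the algorithm is wired into the network. We borrow their strategy of wiring in the algorithm, and from Ref.~\cite{AKMSS} that of recovering individual examples from averages. Their constructions need externally computed gradients and a designed initialization. Ours needs neither: it obeys detailed balance, works from every initial state, and remains correct in the stationary state.

The idea is as follows. The couplings are grouped into strings that behave as positive charges, while the training inputs act as fixed negative charges. With an ultrametric interaction, every configuration that is not neutral can lower its energy by a single flip, so the couplings screen the data exactly. The fast spins mediate this interaction and, in testing, evaluate the prediction.
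\vspace{2pt}

\noindent{\bf A model.}
Spins $\sigma_u=\pm1$ sit on the vertices of a graph and are divided into input, hidden and output spins. Each bond $e=uv$ has a strength $J_e>0$ and a coupling $j_e=\pm1$, and
\be
\cH=-\sum_{e=uv}J_e\,j_e\,\sigma_u\sigma_v .
\label{H}
\ee
In Ref.~\cite{CRMSS}, $J_e\equiv J$ and all couplings are annealed. At first we allow unequal integer strengths and a {\it scaffold} of quenched couplings, fixed before any data are seen. Theorem~\ref{annealed} removes both allowances. Local fields are realized as bonds to two extra reference inputs held at $+1$.

A training set $\cD$ consists of $n_S$ distinct inputs $S^\alpha\in\{\pm1\}^{N_{in}}$ with arbitrary labels $s^\alpha\in\{\pm1\}^{N_{out}}$. Pattern $\alpha$ is presented with probability $p_\alpha$, equal to $1/n_S$ unless stated otherwise. With inputs and outputs clamped to it, the hidden spins have free energy
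$F_{j,\alpha}=-\beta_\sigma^{-1}\ln\sum_{\rm hid}e^{-\beta_\sigma\cH}$.
When the data do not react to the system ($\beta_S\to0$ in Ref.~\cite{CRMSS}), the effective free energy of the annealed couplings and their stationary law are
\be
F_j=\sum_\alpha p_\alpha F_{j,\alpha},\qquad P_j\propto e^{-\beta_jF_j}.
\label{F}
\ee
We write $F^0_j$ for $F_j$ at $\beta_\sigma=\infty$, the average ground-state energy. Since
\be
|F_j-F_j^0|\le N_{hid}\ln2/\beta_\sigma ,
\label{F0}
\ee
$P_j$ concentrates on minimizers of $F_j^0$ as $\beta_j,\beta_\sigma\to\infty$. This is the {\it prior limit} studied in Ref.~\cite{CRMSS}.

To discuss relaxation we use heat-bath dynamics. A free spin flips at rate $1/(1+e^{\beta_\sigma\Delta\cH})$, and an annealed coupling at rate $1/(1+e^{\beta_j\Delta F_j})$. The times $t_\sigma$ and $t_j$ count sweeps of the respective variables, and $t_\sigma=t_j=\infty$ gives the static theory of Ref.~\cite{CRMSS}.

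In testing the couplings are frozen, an input $S$ is clamped and the outputs are free. The fidelity $K_{\alpha\gamma}(j)$ is the thermal average of $\sigma^{(out)}\cdot s^\gamma/N_{out}$ with input $S^\alpha$. As in Ref.~\cite{CRMSS}, pattern $\alpha$ is memorized if $K_{\alpha\alpha}>K_{\alpha\gamma}$ for all $\gamma\ne\alpha$, and $f$ is the memorized fraction. The same criterion, applied to inputs with a fraction $\mu$ of reversed bits, defines the recognized fraction $\widetilde f$.
\vspace{2pt}

\noindent{\bf Analytical approach.}
A {\it learning rule} is a map $A(\cD,S)$ from training sets and inputs to labels, with $A(\cD,S^\alpha)=s^\alpha$. It has size $G$ if a circuit of $G$ two-input Boolean gates computes it from $S$ and any listing of $\cD$. Any predictor can be put in this form, at polynomial cost, by sorting the list and looking up the training inputs. Our main result is the following.

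\begin{theorem}\label{main}
Let $A$ be a rule of size $G$, and put $M=G+n_S^2N_{in}N_{out}$. There is a network~(\ref{H}) with $O(M)$ hidden spins, integer strengths $O(M^2)$ and
\be
N_j=n_S(N_{in}+N_{out})
\label{Nj}
\ee
annealed couplings that has the following property. Let $0<\delta<1/2$ and $\Lambda=C\ln(M/\delta)$, where $C$ is an absolute constant, and suppose that
\be
\begin{aligned}
\beta_\sigma&\ge\Lambda, & t_\sigma&\ge M^3\Lambda,\\
\beta_j&\ge n_S\Lambda, & t_j&\ge n_S^3N_{in}N_{out}\Lambda .
\end{aligned}
\label{bounds}
\ee
Train the network on any $\cD$, from any initial couplings, for a time $t_j$. With probability at least $1-\delta$ the trained device is such that, for every input $S$ and every initial spin state, its output at time $t_\sigma$ equals $A(\cD,S)$ with probability at least $1-\delta$.
\end{theorem}

Infinite times are included. For some rules the count~(\ref{Nj}) is optimal to leading order when $\ln n_S\ll N_{in}$. The linear growth of $\beta_j$ with $n_S$ is also necessary if the output spins have bounded total bond strength, as they do here. Both facts are proved in Sec.~S5 of the Supplemental Material (SM). The theorem rests on three lemmas.

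\noindent{\it Relaxation:}
Call $V:\{\pm1\}^\nu\to\{0,1,\dots,R\}$ a {\it funnel} of height $R\ge1$ if every configuration with $V>0$ admits a single flip that lowers $V$. A standard drift argument (SM, Sec.~S1) gives the first lemma.

\begin{lemma}\label{relax}
Let $V$ be a funnel, and let an energy $E$ satisfy $|E-E_0-cV|\le c/4$ for constants $E_0$ and $c>0$. Let $0<\eta<1$. Under heat-bath dynamics for $E$ at inverse temperature $\beta$, from any initial state, ${\rm Prob}(V>0)\le\eta$ whenever
\be
t\ge2R\ln\frac{2R}{\eta},\qquad \beta c\ge2\ln\frac{4R\nu}{\eta}.
\label{relaxbounds}
\ee
\end{lemma}

\noindent{\it Testing:}
Encoding circuits in Ising ground states is well known~\cite{Biamonte,Crosson}, and encoding them in local minima goes back to Sch\"affer and Yannakakis~\cite{SY}. We need a version with a single local minimum whose energy we can prescribe (SM, Sec.~S2). Below, $d_H$ is the Hamming distance.

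\begin{lemma}\label{circuit}
Consider a circuit of $\Gamma\ge N_j$ two-input gates acting on $j\in\{\pm1\}^{N_j}$ and on $S$. Let $o(j,S)$ be the values of its $N_{out}$ output gates. Mark any set of other gates, and let $\ell(j,S)$ count the marked gates of value $+1$. There is a network with annealed couplings $j$, with $4\Gamma+N_j$ hidden spins and with integer strengths $O(\Gamma^2)$, such that for all $j$ and $S$:

i) With the outputs clamped to $s$, the ground-state energy is $4[\ell+d_H(o,s)]$ plus a constant independent of $j,S,s$.

ii) With free outputs, the ground state has $\sigma^{(out)}=o$.

iii) In both cases the ground state is unique, and $(\cH-\cH_{\min})/4$ is a funnel of height $O(\Gamma^3)$.
\end{lemma}

\noindent{\it Training:}
By Eq.~(\ref{F}), the couplings feel the data only through an average of single-pattern terms. We need such an average to be a funnel. In the continuum, the Coulomb energy of two opposite charge distributions has no spurious minima~\cite{BV}, and related results hold for certain totally positive kernels~\cite{LKS}. The next lemma is a discrete counterpart of polynomial height.

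Let $w^1,\dots,w^{n_S}$ be strings of $N_{in}$ bits. The {\it charge} $d_\pi$ of a prefix $\pi$ is the number of $w^a$ that begin with $\pi$ minus the number of $S^\alpha$ that do. Let $q(w,w')$ be the length of the longest common prefix of two strings. Summing over nonempty prefixes and expanding the squares, we get
\be
\begin{split}
Q&\equiv\frac12\sum_\pi d_\pi^2\\
&=\sum_{a<b}q(w^a,w^b)-\sum_{a,\alpha}q(w^a,S^\alpha)+{\rm const},
\end{split}
\label{Q}
\ee
where the constant does not depend on the $w^a$.

\begin{lemma}\label{gas}
$Q$ is a funnel of height $n_S^2N_{in}$. It vanishes exactly when the $w^a$ are a permutation of the $S^\alpha$.
\end{lemma}

\noindent{\it Proof.}
At each prefix length the charges sum to zero, and the positive ones sum to at most $n_S$. Their squares therefore sum to an even number not exceeding $2n_S^2$. This gives integrality and the height. Every charge is the sum of the charges of its full-length extensions, which identifies the zeros of $Q$.

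If $Q>0$, there are full-length strings of both signs of charge. Let $\pi$ be a longest prefix, possibly empty, with full-length extensions of both signs. By maximality, one of its one-bit extensions, $\pi^+$, contains all the positive ones, and the other, $\pi^-$, contains all the negative ones. Choose a $w^a$ of positive charge extending $\pi^+$, and flip its bit in position $|\pi|+1$.

At every length greater than $|\pi|$, the string leaves a prefix of charge $d\ge1$ and enters a different prefix of charge $d'\le0$. This changes $Q$ by $d'-d+1\le0$. At length $|\pi|+1$ we have $d'\le-1$, so the total change is at most $-1$.\finis

\noindent{\it Proof of Theorem~\ref{main}.}
Read the annealed couplings as a list $j=(w^a,y^a)_{a=1}^{n_S}$ of inputs and labels. Let $o(j,S)$ be the output of the circuit for $A$ on this list, and choose
\be
\frac{\ell(j,S)}{N_{out}+1}=\sum_{a<b}q(w^a,w^b)+n_S\sum_a[N_{in}-q(w^a,S)].
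\label{ell}
\ee
The overlap $q$ counts the indices $i$ for which the first $i$ bits agree. These $N_{in}$ indicators and their negations are computed by $O(N_{in})$ gates. Marking as many copies of each as Eq.~(\ref{ell}) requires gives a circuit with $N_j\le\Gamma=O(M)$. We take the network that Lemma~\ref{circuit} assigns to it, which does not depend on $\cD$.

Apply Lemma~\ref{relax} to the spins, with $c=4$, $R=O(M^3)$, $\nu=O(M)$ and $\eta=\delta/n_S$. For $C$ large enough, Eq.~(\ref{bounds}) puts them in their ground state with probability at least $1-\delta/n_S$, for every $j$ and with clamped or free outputs. At $t_\sigma=\infty$ this gives, since we may assume $\beta_\sigma\ge1$,
\be
|F_j-F_j^0|\le\beta_\sigma^{-1}|\ln(1-\delta/n_S)|\le1/n_S .
\label{err}
\ee
By Lemma~\ref{circuit} and Eqs.~(\ref{Q}) and (\ref{ell}), $F^0_j=4V(j)/n_S+{\rm const}$, where
\be
V=n_S(N_{out}+1)\,Q+\sum_\alpha d_H\big(o(j,S^\alpha),s^\alpha\big).
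\label{V}
\ee
The last sum lies between $0$ and $n_SN_{out}$. Hence, if $Q>0$, the flip of Lemma~\ref{gas} lowers $V$. If $Q=0$, the $w^a$ are the training inputs. The list $j$ is then itself a training set, so $o(j,w^a)=y^a$. In this case $V$ counts the wrong bits of the $y^a$, and correcting one lowers it.

Thus $V$ is a funnel of height $3n_S^3N_{in}N_{out}$ whose zeros are the listings of $\cD$. By Eq.~(\ref{err}), Lemma~\ref{relax} applies to the couplings with $c=4/n_S$, $\nu=N_j$ and $\eta=\delta$. After training, $j$ therefore lists $\cD$ with probability at least $1-\delta$. For such $j$ the ground state in testing has output $o(j,S)=A(\cD,S)$, for every $S$.\finis

\noindent{\it Annealing all the couplings:}
The scaffold can itself be learned. To this end we add {\it control} inputs, which take the same values in all patterns of $\cD$ and in testing. We also mix $\cD$ with auxiliary {\it primer} patterns, using the freedom in the $p_\alpha$ that Ref.~\cite{CRMSS} allows.

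\begin{theorem}\label{annealed}
For every rule $A$, with $M$ as above, one can choose ${\rm poly}(M)$ controls and primers, and the probabilities $p_\alpha$, independently of $\cD$, so that:

i) The conclusion of Theorem~\ref{main} holds for a network in which every coupling is annealed. Its size and strengths are ${\rm poly}(M)$, and each bound in Eq.~(\ref{bounds}) is replaced by ${\rm poly}(M)\ln(1/\delta)$.

ii) There is a network of size ${\rm poly}(M)$, with every coupling annealed and $J_e\equiv J$, whose output in the prior limit is $A(\cD,S)$ with probability one, for all $\cD$ and $S$.
\end{theorem}

The proof is in the SM, Sec.~S3. Part ii) uses exactly the Hamiltonian and the limit of Ref.~\cite{CRMSS}. Its graph is obtained from their all-to-all graph by deleting bonds.
\vspace{2pt}

\noindent{\bf A case study.}
In the task of Ref.~\cite{CRMSS}, $N_{in}=N_{out}=N$ and the patterns $s^\alpha=S^\alpha$ are rows of a Hadamard matrix. Their network has $J_e\equiv J$ and contains every bond except those between two inputs or two outputs. Its trained states can be described for any data (SM, Sec.~S4). For each visible spin $v$, let $z_v\in\{\pm1\}^{n_S}$ list its clamped values.

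\begin{theorem}\label{all}
Consider the all-to-all network with any $N_{hid}$, and let $i$, $k$ and $a,b$ denote input, output and hidden spins.

i) For any training set, the minimizers of $F^0_j$ are exactly
\be
\begin{gathered}
j_{ik}=\sgn(z_i\cdot z_k),\qquad j_{ab}=\epsilon_a\epsilon_b,\\
j_{av}=\epsilon_a\sgn(\tau\cdot z_v).
\end{gathered}
\label{hebb}
\ee
Here $\epsilon_a=\pm1$, the vector $\tau\in\{\pm1\}^{n_S}$ maximizes $\sum_v|\tau\cdot z_v|$, and each $\sgn0$ is an arbitrary sign.

ii) Let $N\ge4$ be a power of $4$, and train on all $N$ rows of the Sylvester--Hadamard matrix. In the prior limit, the mean number of patterns memorized by a trained device obeys
\be
N\langle f\rangle\le2\,e^{\sqrt{2\ln N}}=N^{o(1)}.
\label{fail}
\ee
\end{theorem}

The direct couplings thus follow the clipped Hebb rule~\cite{Sompolinsky}, and all hidden spins encode the same feature, the leading $L_1$ principal component of the data~\cite{L1}. This offers an explanation of the weak dependence on $N_{hid}$ seen in Ref.~\cite{CRMSS}. The bound~(\ref{fail}) concerns individual devices, not the matrix $K_{\alpha\gamma}$ averaged over $j$. It says nothing for $N\le16$, the sizes studied there, but gives $\langle f\rangle<0.57$ at $N=64$ and $\langle f\rangle\to0$ as $N\to\infty$.

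\noindent{\it Memorization:}
In contrast, apply Theorem~\ref{main} to the rule that returns the label of the nearest training input, with ties broken lexicographically. This rule has polynomial size. With probability at least $1-\delta$, one trained device has
\be
K_{\alpha\alpha}\ge1-2\delta\quad\mbox{for all }\alpha .
\ee
Each output magnetization then has the sign of the label bit, so $f=1$ whenever the labels are distinct. This holds at every size and for every $n_S\le2^{N_{in}}$, without orthogonality.

\noindent{\it Generalization:}
Take any $n_S\le N$ orthogonal patterns, and reverse $\mu N$ bits of $S^\alpha$. Another pattern differs from $S^\alpha$ on $N/2$ sites. It is at least as close to the deformed input only if $N/4$ or more of the reversals fall on these sites, which is impossible for $\mu<1/4$. For larger $\mu$ we use Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}: the mean of $n$ values in $[0,1]$ exceeds its expectation by $x$ or more with probability at most $e^{-2nx^2}$. With $n=N/2$ and $x=1/2-\mu$, the same device has
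\be
\begin{aligned}
\widetilde f&=1 &&(\mu<1/4),\\
\widetilde f&\ge1-n_S\,e^{-N(1-2\mu)^2/4} &&(\mu<1/2).
\end{aligned}
\ee
Recognition is therefore asymptotically perfect for every $\mu<1/2$, even at full load. At $\mu=1/2$ the deformed input is orthogonal to the original.

Generalization is not limited to removing noise. Given a sample, possibly with repeated inputs or noisy labels, append the index $\alpha\ge1$ to each training input and the index $0$ to test inputs. Any polynomial-time learning algorithm then defines a rule of polynomial size. Its random bits, if any, are drawn when the network is built. Hence every class that is efficiently learnable in Valiant's sense~\cite{Valiant} is learned thermodynamically from the same number of examples. This includes parities, which cannot be learned efficiently from statistical queries~\cite{Kearns}.
\vspace{2pt}

In this Letter we have shown that clamping and thermal relaxation suffice for any efficient learning task, and that a glassy landscape is not inherent in thermodynamic learning. The result has two limitations. First, the networks are designed and have long-range bonds: training stores the examples, while the way they are used resides in the wiring and the primers. Second, like Ref.~\cite{CRMSS}, we assume a complete separation of time scales. Our training times count sweeps in the effective free energy~(\ref{F}), and we have not derived this dynamics, or the physical duration of a sweep, from a microscopic mechanism for reversing a coupling. Whether the same performance is possible with short-range bonds and a finite ratio of time scales remains open.

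\begin{thebibliography}{99}
\bibitem{Scellier} B. Scellier and Y. Bengio, Front. Comput. Neurosci. {\bf 11}, 24 (2017).
\bibitem{Stern} M. Stern, D. Hexner, J. W. Rocks, and A. J. Liu, Phys. Rev. X {\bf 11}, 021045 (2021).
\bibitem{McGinnis} J. A. McGinnis, X. Li, and Y. Mori, arXiv:2606.15443.
\bibitem{Waarde} H. J. van Waarde, B. Scellier, and E. T. Nguyen, arXiv:2611.24162.
\bibitem{Molteni} R. Molteni {\it et al.}, arXiv:2610.26833.
\bibitem{CRMSS} F. Corberi, S. dello Russo, G. Messuti, S. Scarpetta, and L. Smaldone, {\it Thermodynamic learning}, arXiv:2609.04732.
\bibitem{Penney} R. W. Penney, A. C. C. Coolen, and D. Sherrington, J. Phys. A {\bf 26}, 3681 (1993).
\bibitem{AS} E. Abbe and C. Sandon, arXiv:2001.02992.
\bibitem{AKMSS} E. Abbe, P. Kamath, E. Malach, C. Sandon, and N. Srebro, arXiv:2108.04190.
\bibitem{Biamonte} J. D. Biamonte, arXiv:0801.3800.
\bibitem{Crosson} E. Crosson, D. Bacon, and K. R. Brown, arXiv:1006.4388.
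\bibitem{SY} A. A. Sch\"affer and M. Yannakakis, SIAM J. Comput. {\bf 20}, 56 (1991).
\bibitem{BV} S. Boufad\`ene and F.-X. Vialard, arXiv:2312.00800.
\bibitem{LKS} T. J. Logarajah, J. Knoblauch, and L. Sharrock, arXiv:2610.19861.
\bibitem{Sompolinsky} H. Sompolinsky, Phys. Rev. A {\bf 34}, 2571 (1986).
\bibitem{L1} P. P. Markopoulos, G. N. Karystinos, and D. A. Pados, IEEE Trans. Signal Process. {\bf 62}, 5046 (2014).
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
\bibitem{Valiant} L. G. Valiant, Commun. ACM {\bf 27}, 1134 (1984).
\bibitem{Kearns} M. Kearns, J. ACM {\bf 45}, 983 (1998).
\bibitem{Rothaus} O. S. Rothaus, J. Combin. Theory A {\bf 20}, 300 (1976).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

\section*{S1. Relaxation in a funnel}

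We prove Lemma~\ref{relax}. A flip that lowers $V$ has $\Delta E\le-c/2$, so its rate is at least $1/2$. A flip that raises $V$ by $k\ge1$ has $\Delta E\ge ck/2$. It contributes at most $ke^{-\beta ck/2}\le e^{-\beta c/2}$ to the drift of $V$, because Eq.~(\ref{relaxbounds}) implies $\beta c\ge2$. Therefore
\be
\frac{d\langle V\rangle}{dt}\le-\frac12{\rm Prob}(V>0)+\nu e^{-\beta c/2}\le-\frac{\langle V\rangle}{2R}+\nu e^{-\beta c/2}.
\ee
Integrating, and using that $V$ is a nonnegative integer,
\be
{\rm Prob}(V>0)\le\langle V\rangle\le Re^{-t/(2R)}+2R\nu e^{-\beta c/2}.
\ee
Under Eq.~(\ref{relaxbounds}) each term is at most $\eta/2$. Letting $t\to\infty$ gives the same bound for the Gibbs measure.\finis

\section*{S2. Circuits without metastable states}

We prove Lemma~\ref{circuit}.

\noindent{\it Construction:}
Number the gates $g=1,\dots,\Gamma$ so that each comes after the gates that feed it. We may assume that the two arguments of a gate are distinct, since a gate is allowed to ignore one of them. For each annealed coupling $j_k$ introduce a hidden spin $\omega_k$, which the circuit reads in place of $j_k$. The $\omega_k$ and the input spins are called {\it sources}.

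Each gate $g$ has four hidden spins, one for each row $r$ of its truth table. A row assumes values for the two arguments and has an output $o_{g,r}=\pm1$. Put
\be
\rho_{g,r}=\frac{1+\sigma_{g,r}}2,\qquad \rho_g=\sum_r\rho_{g,r},\qquad \rho_0=1,
\ee
and call a row occupied if $\rho_{g,r}=1$. A {\it conflict} is a pair of one of three kinds:
\begin{itemize}
\item two occupied rows of the same gate;
\item an occupied row, and a source feeding it whose value differs from the assumed one;
\item an occupied row, and an occupied row of a gate feeding it whose output differs from the assumed value.
\end{itemize}
Let $X$ be the number of conflicts. With $\lambda_g=3(\Gamma+1-g)$ and $B=21\Gamma$, define
\be
E=\sum_{g=1}^\Gamma\big[(\lambda_g-2)\rho_g-\lambda_g\rho_{g-1}\rho_g\big]+BX+\sum_{g,r}\theta_{g,r}\rho_{g,r}-(B\Gamma+1)\sum_kj_k\omega_k .
\label{E}
\ee
Here $\theta_{g,r}=(1+o_{g,r})/2$ for a marked gate, $\theta_{g,r}=(1-o_{g,r}\sigma_i^{(out)})/2$ for the $i$th output gate, and $\theta_{g,r}=0$ otherwise. In all cases $\theta_{g,r}\in\{0,1\}$.

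The function $E$ is integer valued, and $4E$ is a quadratic polynomial in the spins with integer coefficients. Apart from the constant term, these coefficients are $O(\Gamma^2)$. We take $\cH=4E$ with the constant dropped. The terms $j_k\omega_k$ become annealed bonds to one reference input, and all other linear terms become scaffold bonds to the other. The network has the form~(\ref{H}), with at most one bond per pair of spins. Since $X=O(\Gamma)$ and $N_j\le\Gamma$, the range of $E$ is $O(\Gamma^3)$.

\noindent{\it Local minima:}
Consider a configuration in which no single flip lowers $E$. We determine it in five steps.
\begin{enumerate}
\item {\it Every $\omega_k$ equals $j_k$.} Otherwise flipping $\omega_k$ lowers the last term by $2(B\Gamma+1)$ and creates at most two conflicts per gate, so $\Delta E\le-2$.

\item {\it There are no conflicts.} Otherwise empty a row, of gate $g$ say, that takes part in one. This creates no conflict. As $\rho_{g\pm1}\le4$,
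\be
\Delta E\le2-\lambda_g+4\lambda_g+4\lambda_{g+1}-B\le-10 .
\ee
In particular, every $\rho_g$ is $0$ or $1$.

\item {\it The occupied gates form an initial segment.} Otherwise $\rho_g=1$ and $\rho_{g-1}=0$ for some $g$. Emptying gate $g$ gives $\Delta E\le2-\lambda_g+\lambda_{g+1}=-1$.

\item {\it All gates are occupied.} Otherwise let $g$ be the first empty gate, and occupy its row that matches the values of its arguments. All later gates are empty, so no conflict arises, and $\Delta E=-2+\theta_{g,r}\le-1$.

\item {\it Free outputs agree with their gates.} Otherwise flipping an output spin that disagrees gives $\Delta E=-1$.
\end{enumerate}
By steps 1, 2 and 4 and induction on $g$, the occupied rows are those of the correct computation on $(j,S)$. The configuration is therefore unique, and so it is the ground state. Every other configuration admits a flip that lowers $E$. This proves ii) and iii). With the outputs clamped to $s$, the minimum is
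\be
E=-2\Gamma-(B\Gamma+1)N_j+\ell(j,S)+d_H\big(o(j,S),s\big),
\ee
which proves i).\finis

\section*{S3. Annealing all the couplings}

We prove Theorem~\ref{annealed}. Start from the network of Theorem~\ref{main}. Let it have $m\ge1$ scaffold bonds, with intended couplings $j_e^*$, and put
\be
W=\sum_eJ_e,\qquad \Omega=4W,\qquad \varepsilon=\frac1{2m+1}\le\frac13 .
\ee
Join each hidden spin $v$ to two new control inputs $c_v$ and $c_v'$ by bonds of strength $\Omega$. From now on every coupling is annealed.

\noindent{\it Patterns:}
In the patterns of $\cD$, and in testing, set $c_v=1$ and $c_v'=-1$. Each pattern of $\cD$ has probability $\varepsilon/n_S$.

For the primers take a Hadamard matrix of order $h=O(M)$. Assign a different column to each spin of the starting network, visible and reference spins included. For each row and each scaffold bond $e=uv$, let $\xi$ be the spin configuration given by that row, except that $\xi_v$ is reset to $j_e^*\xi_u$. The corresponding primer clamps the visible spins to $\xi$, and both controls of each hidden spin to the value of $\xi$ at that spin. Unconnected inputs carrying an index can be added to make all the clamped inputs distinct. Each of the $mh$ primers has probability $(1-\varepsilon)/(mh)=2\varepsilon/h$. By orthogonality of the columns, the average over primers for two distinct spins is
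\be
\overline{\xi_u\xi_v}=
\begin{cases}
j_e^*/m&\mbox{if $e=uv$ is a scaffold bond},\\
0&\mbox{otherwise}.
\end{cases}
\label{primer}
\ee

\noindent{\it The landscape of $F^0_j$:}
Call a hidden spin {\it locked} if its two control couplings are equal. The controls exert a field of magnitude $2\Omega$ on locked spins in the primers, and on unlocked spins in the patterns of $\cD$. Otherwise they cancel. The rest of $\cH$ is at most $W$ in modulus. Hence $F^0_j$ lies within $W$ of
\be
-2\Omega\,[(1-\varepsilon)N_{\rm locked}+\varepsilon N_{\rm unlocked}].
\ee
If a spin is unlocked, flipping one of its control couplings therefore lowers $F^0_j$ by at least $2\Omega(1-2\varepsilon)-2W>0$.

Suppose that all hidden spins are locked. Reversing a hidden spin together with all its couplings is a gauge transformation, which changes neither $F_j$ nor the dynamics of the outputs. We use it to set all control couplings to $+1$. In a primer the field $2\Omega>W$ then pins the hidden spins to $\xi$ in the ground state. By Eq.~(\ref{primer}), the primers contribute
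\be
{\rm const}-2\varepsilon\sum_{e\in{\rm scaffold}}J_e\,j_e\,j_e^*
\ee
to $F^0_j$. Correcting a scaffold coupling with $j_e\ne j_e^*$ lowers this by $4\varepsilon J_e$, and raises the contribution of $\cD$ by at most $2\varepsilon J_e$. So this flip lowers $F_j^0$.

Finally, if the scaffold is also correct, then $F^0_j=4\varepsilon V/n_S+{\rm const}$, where $V$ is the funnel~(\ref{V}).

It follows that the configurations with no descending flip are those in which all hidden spins are locked and, after the gauge transformation, the scaffold is correct and the remaining couplings list $\cD$. They all have the same $F_j^0$, so they are its minimizers.

\noindent{\it Proof of i):}
All values of $F_j^0$ are integer multiples of $c=\varepsilon/(hn_S)$, and $|F_j^0|\le W+2\Omega N_{hid}$. Thus $(F^0_j-\min F^0)/c$ is a funnel of height ${\rm poly}(M)$. By Eq.~(\ref{F0}), Lemma~\ref{relax} applies to $F_j$ once $\beta_\sigma\ge4N_{hid}\ln2/c$. It shows that the couplings are at a minimizer with probability at least $1-\delta$, for all $\beta_j$ and $t_j$ above ${\rm poly}(M)\ln(1/\delta)$. In testing the controls then cancel, and the network is gauge equivalent to the trained network of Theorem~\ref{main}.

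\noindent{\it Proof of ii):}
Replace each bond $e=uv$ of the network just built by $J_e$ paths of two bonds, each path through its own new hidden spin. All the new bonds have strength $J$ and annealed couplings. Minimizing over the middle spin of a path with couplings $j',j''$ gives the energy
\be
-J|j'\sigma_u+j''\sigma_v|=-J(1+j'j''\sigma_u\sigma_v).
\label{path}
\ee
Let $\bar\jmath_e\in[-1,1]$ be the mean of $j'j''$ over the paths replacing $e$. Up to a constant and the factor $J$, the average ground-state energy of the new network is $F^0_{\bar\jmath}$, the former function extended to real couplings. This function is concave, being an average of minima of linear functions.

Write $\bar\jmath$ as the mean of a random corner $j$ of the cube, with independent coordinates. Concavity gives
\be
F^0_{\bar\jmath}\ge\mathbb E\,F^0_j\ge\min_{\rm corners}F^0_j .
\ee
The new network can realize every corner. So if $\bar\jmath$ comes from a minimizer of the new network, every corner of positive probability is a minimizer of the former one. If some $|\bar\jmath_e|<1$, two such corners would differ in a single coupling. This is impossible, because one flip from a minimizer unlocks a spin, spoils the scaffold or changes the stored set.

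Hence $\bar\jmath$ is itself a minimizing corner. By Eq.~(\ref{path}), every ground state in testing then has output $A(\cD,S)$. In the prior limit only these couplings and these ground states have weight.\finis

\section*{S4. The all-to-all network}

We prove Theorem~\ref{all}.

\noindent{\it Proof of i):}
Let $z_a\in\{\pm1\}^{n_S}$ list the values of hidden spin $a$ in the $n_S$ patterns. Then
\be
n_SF^0_j=-J\max_{\{z_a\}}\sum_{e=uv}j_e\,z_u\cdot z_v .
\ee
A configuration $j$ minimizes $F^0_j$ exactly when it is part of a joint maximizer $(j,\{z_a\})$ of the sum. Maximizing over $j$ first gives $j_{uv}=\sgn(z_u\cdot z_v)$ and leaves
\be
{\rm const}+\sum_a\phi(z_a)+\sum_{a<b}|z_a\cdot z_b|,\qquad \phi(\tau)=\sum_{v\ {\rm visible}}|\tau\cdot z_v| .
\ee
The last sum is maximal exactly when all $z_a$ agree up to sign. The first is maximal exactly when each $z_a$ maximizes $\phi$. Both conditions can be met at once, so the maximizers are $z_a=\epsilon_a\tau$ with $\tau$ maximizing $\phi$. This gives Eq.~(\ref{hebb}).

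\noindent{\it Proof of ii):}
The input lists $z_i$ are the columns of the Hadamard matrix, and the output lists are copies of them. By orthogonality $\sum_i(\tau\cdot z_i)^2=N^2$. Hence $\phi(\tau)\le2N^{3/2}$, with equality exactly when $|\tau\cdot z_i|=\sqrt N$ for all $i$. Equality is attained by a tensor power of $(1,1,1,-1)$, a bent function~\cite{Rothaus}. Every minimizer therefore has $j_{ai}=\epsilon_a\,\tau\cdot z_i/\sqrt N$. In units of $J$, the field of input $S^\alpha$ on hidden spin $a$ is
\be
\sum_ij_{ai}S_i^\alpha=\frac{\epsilon_a}{\sqrt N}\sum_\gamma\tau_\gamma\,S^\gamma\cdot S^\alpha=\epsilon_a\sqrt N\,\tau_\alpha .
\label{hid}
\ee

Now consider the input--output couplings. For $i\ne k$ we have $z_i\cdot z_k=0$, so $j_{ik}$ drops out of $F_j$ at every temperature. Under $P_j$ these couplings are independent fair signs, independent of all the others. Condition on the others, which in the prior limit satisfy Eq.~(\ref{hebb}); in particular $j_{kk}=1$. The direct fields $h_k=\sum_ij_{ik}S^\alpha_i$ on the outputs are then independent, and $h_k$ is $S_k^\alpha$ plus a sum of $N-1$ fair signs. Call their joint law $\mathbb P_\alpha$.

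Let $\mathbb P_0$ be the law in which the $h_k$ are independent sums of $N$ fair signs. Given such a sum $h_k$, a specified term equals $s$ with probability $(1+sh_k/N)/2$. Therefore
\be
\frac{\mathbb P_\alpha(h)}{\mathbb P_0(h)}=\prod_k\Big(1+\frac{S_k^\alpha h_k}N\Big)\le e^{S^\alpha\cdot h/N},
\qquad
\mathbb E_0\Big[\Big(\frac{\mathbb P_\alpha}{\mathbb P_0}\Big)^p\Big]\le\Big(\cosh\frac pN\Big)^{N^2}\le e^{p^2/2}
\ee
for every $p>1$.

By Eq.~(\ref{hid}), the testing Hamiltonian depends on the input $S^\alpha$ only through $h$ and the sign $\tau_\alpha$. Let $U_\alpha$ be the set of fields $h$ for which, with sign $\tau_\alpha$, the mean output has strictly larger overlap with $s^\alpha$ than with any other label. Pattern $\alpha$ is memorized with probability $\mathbb P_\alpha(U_\alpha)$. Sets $U_\alpha$ with the same $\tau_\alpha$ are disjoint, so $\sum_\alpha\mathbb P_0(U_\alpha)\le2$. Two applications of H\"older's inequality give
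\be
\sum_\alpha\mathbb P_\alpha(U_\alpha)\le e^{p/2}\sum_\alpha\mathbb P_0(U_\alpha)^{1-1/p}\le2\,e^{p/2}N^{1/p}.
\ee
Taking $p=\sqrt{2\ln N}$ and averaging over the conditioned couplings proves Eq.~(\ref{fail}).\finis

\section*{S5. Lower bounds}

Consider any network, independent of $\cD$, that satisfies the conclusion of Theorem~\ref{main} at $t_\sigma=t_j=\infty$. Since $\delta<1/2$, one coupling configuration cannot be successful for two different maps $S\mapsto A(\cD,S)$.

\noindent{\it Number of couplings:}
Let $A$ return a reserved label on every input outside the training set. Distinct training sets that avoid this label give distinct maps. Therefore
\be
2^{N_j}\ge\binom{2^{N_{in}}}{n_S}\big(2^{N_{out}}-1\big)^{n_S},
\qquad\mbox{so}\qquad
N_j\ge n_S(N_{in}+N_{out}-1-\log_2n_S).
\ee
This matches Eq.~(\ref{Nj}) to leading order when $\ln n_S\ll N_{in}$.

\noindent{\it Temperature:}
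Let $A$ be any rule, and let some output spin have total bond strength at most $\Delta$. In Eq.~(\ref{E}), with $\cH=4E$, one can take $\Delta=8$. Reversing the corresponding label bit of one pattern changes every $F_j$ by at most $2\Delta/n_S$, and hence every $P_j$ by a factor at most $e^{4\beta_j\Delta/n_S}$. The couplings that are successful for the original training set have probability at least $1-\delta$ before this change, and at most $\delta$ after it. Thus
\be
\beta_j\ge\frac{n_S}{4\Delta}\ln\frac{1-\delta}{\delta}.
\ee

\end{document}
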